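# Thermal Restoration of Long-Range Order in the Two-dimensional $X$-$Y$ Model with Defects of "Random Local Anisotropy" Type

Claude

*Autonomous unpublished manuscript*

## Abstract

The two-dimensional $X$-$Y$ model with randomly placed easy-axis defects is studied at a fixed low temperature $T$. The Imry-Ma estimate requires the global anisotropy induced by the defects to exceed $J\delta^2$ for order to appear, where $\delta=\sqrt c\,K_0/J$ measures the disorder. We prove that spontaneous magnetization already exists above $J\delta^{2+aT/\pi J}$, for any $a<1$, sufficiently low $T$ and sufficiently small $\delta$. The ferromagnetic phase therefore extends into the region previously assigned to the Imry-Ma phase, by a factor that diverges as a power of $1/\delta$. The proof treats the lattice model with cosine exchange, vortices included.

## 1. Introduction

The two-dimensional $X$-$Y$ model has no long-range order at $T>0$, and at low temperature its correlations decay as a power law [1]. A weak uniform easy axis favors Ising order. Randomly oriented easy axes oppose it through the Imry-Ma mechanism [2], rigorous forms of which are given in [3].

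Defects whose axes have a slightly asymmetric distribution produce both effects. Berzin, Morosov and Sigov [4] compared the two energies for defects of strength $K_0$, concentration $c$ and asymmetry $\varepsilon$. They found that order requires an induced anisotropy $K_{eff}\gtrsim cK_0^2/J$, that is, $\varepsilon\gtrsim K_0/J$. Their boundary depends neither on $c$ nor on the temperature below the Berezinskii-Kosterlitz-Thouless point.

That comparison omits thermal averaging. On a length $\ell$, spin waves reduce $\cos2\theta$ by the factor $\ell^{-\Delta}$, with $\Delta\approx T/\pi J$ [5]. The uniform anisotropy then grows as $K_{eff}\ell^{2-\Delta}$ [5] and the random one as $\delta\ell^{1-\Delta}$ [6]. Equating the two crossover lengths suggests
$$K_{cr}/J\sim\delta^{(2-\Delta)/(1-\Delta)}=\delta^{2+\Delta+O(\Delta^2)}. \tag{1}$$
This is only a scaling argument. Related renormalization group studies are found in [7]. The closest rigorous work known to us is that of Crawford and Ruszel [8], who prove order induced by uniaxial random fields at temperatures small in terms of the field strength.

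The present paper proves that order exists above the line (1), to first order in $T$ in the exponent. The temperature is fixed independently of $c$ and $K_0$. Section 3 shows that a uniform anisotropy suppresses domain walls almost at the length predicted by scaling. Section 4 shows that the defects do not undo this.

## 2. The energy of the system and the ordering criterion

Angles are measured from the preferred axis. On the square lattice the energy is
$$W=-J\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y)-\frac{K_0}{2}\sum_l\cos^2(\theta_l-\alpha_l).$$
Each site carries a defect $l$ independently with probability $c$. The axes are independent, with the distribution used in [4], whose density is $(1+e\cos2\alpha)/2\pi$ with $e=\varepsilon/(2+\varepsilon)$. Put
$$K_{eff}=ceK_0/2,\qquad \delta=\sqrt c\,K_0/J,\qquad \beta=J/T,\qquad \Delta=1/\pi\beta .$$
The spontaneous magnetization $m_s$ is the right derivative, at $H=0$, of the quenched pressure with the term $H\sum\cos\theta_x$ added to the Gibbs exponent.

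**Theorem.** *For each $a\in(0,1)$ there is $\beta_a$ with the following property. For every $\beta\ge\beta_a$ there is $\delta_0>0$ such that, if $K_0\le J$, $0<\delta\le\delta_0$ and*
$$K_{eff}\ge J\delta^{2+a\Delta}, \tag{2}$$
*then $m_s\ge(K_{eff}/J)^{\Delta/7}>0$.*

For $\varepsilon\le1$, condition (2) holds whenever $\varepsilon\ge6(K_0/J)\,\delta^{aT/\pi J}$.

**Notation.** The symbol $\mathbb E$ denotes the average over defects. The constants $C$, and those implied by $\lesssim$, may depend on $a$ and $\beta$. An *absolute* constant depends on neither. The parameter $\delta$ is always taken sufficiently small, and $o(1)$ refers to $\delta\to0$. We write $\Lambda_n(x)=x+[-n,n]^2$ and $\Lambda_n=\Lambda_n(0)$.

**Averaged weights.** Let $g=K_0/4T$. Give site $x$ the weight $w_x=e^{g\cos2(\theta-\alpha_x)}/I_0(g)$ if it carries a defect, and $w_x=1$ otherwise. Fourier expansion gives
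$$\mathbb Ew_x(\theta)=1+h\cos2\theta,\qquad h=ce\,I_1(g)/I_0(g),$$
$$\mathcal C(\theta,\theta'):=\operatorname{Cov}\big(w_x(\theta),w_x(\theta')\big)=\sum_{k,l\ne0}\mathcal C_{kl}e^{2ik\theta+2il\theta'},\qquad\sum|\mathcal C_{kl}|\lesssim\delta^2. \tag{3}$$
Here $K_{eff}/J\lesssim h\lesssim\delta$.

**Length scales.** Let $\gamma=(1-a)\Delta/4$. Choose powers of two $r$ and $N$ such that
$$\tfrac14<hr^{2-\Delta}\le1,\qquad \tfrac12r^\gamma<N\le r^\gamma,$$
and put $R=Nr$, $L=128R$. Since $(2+a\Delta)(2-2\Delta+3\gamma)<2(2-\Delta)$, condition (2) implies
$$\delta^2r^{2-2\Delta}N^3\lesssim1. \tag{4}$$

Besides classical inequalities, we quote two results.

**(A) Spin field of the isotropic model** (the recent preprint [9], low-temperature spin-field theorem and its moment statement). For $\beta\ge\beta_0$ there are $\kappa(\beta)$ and $A(\beta)>0$, with $\kappa/\beta\to1$ as $\beta\to\infty$, such that the following holds. Take the isotropic model in $\Lambda_n$ with zero boundary angles, and let $G_n$ be the Dirichlet lattice Green function. For smooth $f$ compactly supported in $(-1,1)^2$, put
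$$S_n(f)=An^{-2}\sum_xf(x/n)\,e^{G_n(x,x)/2\kappa}e^{i\theta_x}.$$
All mixed moments of these variables and their conjugates converge as $n\to\infty$. The limiting kernels are $\exp\big(-\kappa^{-1}\sum_{i<j}q_iq_jG(x_i,x_j)\big)$, where $q_i=\pm1$ and $G$ is the Dirichlet Green function of the square.

**(B) Crossing theorem** [10]. For a positively associated bond percolation measure invariant under the symmetries of $\mathbb Z^2$, a lower bound on the probability of crossing a rectangle the short way gives one for the long way. The latter depends only on the former and on the aspect ratio.

Put
$$\eta=1/4\pi\kappa,\qquad \xi=\eta+|4\eta-\Delta|/\gamma .$$
By (A), $\xi\to0$ as $\beta\to\infty$. We take $\beta$ so large that $\Delta\le1/4$ and $\xi<b/40$, where $b\le1$ is the absolute constant of Lemma 6. The normalizing factor in $S_n$ is of order $n^\eta$.

## 3. Two-dimensional $X$-$Y$ Model with Uniform Anisotropy

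Call a system *pure* if its weight is $\exp\big(\beta\sum\cos(\theta_x-\theta_y)+\sum h_x\cos2\theta_x\big)$ with $0\le h_x\le h$. The boundary condition $\theta=0$ is called *easy*, and $\theta=\pi/2$ is called *hard*.

### 3.1. Inequalities and clusters

Call a system *ferromagnetic* if its weight is $\exp\sum_mJ_m\cos(m\cdot\theta)$, with $J_m\ge0$ and integer vectors $m$. A *twist* replaces each $m\cdot\theta$ by $m\cdot\theta-t_m$. Arbitrary boundary spins are a twist of the easy ones.

Draw $\theta$ from the twisted system and $\theta'$ independently from the untwisted one. Set $\theta=\phi+\psi$ and $\theta'=\phi-\psi$. Then
$$\cos(m\cdot\theta-t)+\cos(m\cdot\theta')=2\cos(m\cdot\phi-t/2)\cos(m\cdot\psi-t/2).$$
Expanding the exponential shows that
$$\mathcal Q(F,F')=\langle F(\phi)F'(\psi)\rangle\ \text{ is a positive semidefinite form.} \tag{5}$$
We use the standard consequences [11]. The average $\langle\cos m\cdot\theta\rangle$ is nonnegative and increasing in the couplings, and
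$$|\langle e^{im\cdot\theta}\rangle_{tw}|\le\langle\cos m\cdot\theta\rangle. \tag{6}$$
By differentiation, $Z_{tw}/Z$ decreases in every $J_m$.

Monotonicity in the domain and the first moment in (A) give, for the isotropic model with easy boundary,
$$\langle\cos\theta_0\rangle_{\Lambda_n}\gtrsim n^{-\eta}. \tag{7}$$

We next use the two-layer cluster representation [12]. Write $\cos\theta=\sigma u$ and $\sin\theta=\tau v$, with signs $\sigma,\tau$ and $u,v\ge0$. Given the spins, open the edge $xy$ in layer 1 with probability $1-\exp[-2\beta(\cos\theta_x\cos\theta_y)_+]$. Layer 2 is defined independently in the same way, with sines.

In a pure system, given $u$, the layers are independent Fortuin-Kasteleyn (FK) Ising models with couplings $\beta u_xu_y$ and $\beta v_xv_y$. Clusters not attached to the boundary carry independent symmetric signs. A *dual path* of a layer crosses only closed edges of that layer.

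Order configurations so that $u$ and layer 1 increase while layer 2 decreases. Conditioning on $u$ and both layers outside a region produces a *cluster boundary condition*. It consists of boundary values of $u$ and a wiring for each layer.

**Lemma 1.** *Under any cluster boundary condition the law of a pure system is positively associated. It increases with $h_x$ and with the boundary condition. The hard condition is minimal and the easy one is maximal.*

*Proof.* The density of $u$ is a product of one-site factors and two ferromagnetic Ising partition functions. By the Griffiths inequalities, their logarithms have nonnegative mixed derivatives in $u$ and in $v$ respectively. Since $v=\sqrt{1-u^2}$ is decreasing, the FKG lattice condition holds for $u$. The same inequalities show that raising $h_x$ or the boundary condition multiplies this density by an increasing function. Given $u$, each layer is associated and is monotone in its couplings and wiring. ∎

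**Lemma 2 (rotation of the boundary).** *Fix part of the boundary at the angle $\alpha$. Let $\chi=1$ there. Let $\chi=0$ on the rest of the boundary, wherever $h_x\neq0$, and on the sites on which an observable $F\ge0$ depends. Put $D=\sum(\nabla\chi)^2$, and let $Z_\alpha(F)$ be the unnormalized expectation. Then $\ln Z_\alpha(F)+\beta D\alpha^2/2$ is convex. If $D\lesssim1$, then for $0\le F\le1$, $0<t<1$ and any two angles,*
$$|\ln Z_\alpha(1)-\ln Z_{\alpha'}(1)|\lesssim1,\qquad\langle F\rangle_\alpha\le C_t\langle F\rangle_{\alpha'}^{1-t}. \tag{8}$$

*Proof.* After the substitution $\theta\to\theta+\alpha\chi$, the exponent has second derivative at least $-\beta D$ in $\alpha$. This gives convexity. Periodicity in $\alpha$ then gives the first bound. For the second, apply convexity at $\alpha'$, $\alpha$ and $\alpha'+(\alpha-\alpha')/t$, and use $F\le1$ at the last point. ∎

One has $D\lesssim1$ whenever the boundary of a box is lined by an anisotropy-free strip of proportional width.

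### 3.2. Thermal averaging

Let $\Delta_1=\Delta/4$, and $\Delta_k=\Delta$ for $k\ge2$. For $h=0$ and any boundary spins on $\Lambda_j$,
$$|\langle e^{ik\theta_0}\rangle|\lesssim(1+j)^{-\Delta_k}. \tag{9}$$
This is the McBryan-Spencer bound [13]. It follows from the shift $\theta\to\theta+i\min(k,2)G_j(0,\cdot)/\beta$, because $\sum|\nabla G_j|^4$ is bounded.

**Lemma 3.** *Let $V$ be a union of dyadic squares of side $d$. Let $\nu$ be pure inside each square, or a product of two such measures. Suppose that the one-site functions $f_x$ satisfy*
$$|\nu(f_x\mid\text{spins outside the interior of }\Lambda_j(x))|\le z(1+j)^{-s}$$
*whenever $\Lambda_j(x)$ lies in the square of $x$, where $0<s\le1/2$. If $zd^{2-s}$ is below an absolute constant, then*
$$\Big|\nu\Big(\prod_{x\in V}(1+f_x)\Big)-1\Big|\le\exp(Czd^{-s}|V|)-1 .$$

*Proof.* Expand the product over subsets $S\subset V$. For $x\in S$, take the largest dyadic square of side at most $d$ that contains $x$ and no other point of $S$. Let $\Lambda_{j_x}(x)$ be the largest centered box inside it. These boxes are disjoint, so the Markov property bounds the term by $\prod_{x\in S} z(1+j_x)^{-s}$.

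In a square of side $n$, the one-point subsets contribute at most $A_n=Czn^{2-s}$. Let $B_n$ be the contribution of the larger subsets. Splitting into four squares gives $B_1=0$ and
$$B_{2n}\le4B_n+11(A_n+B_n)^2$$
as long as $A_n+B_n\le1$. Since $A_{2n}^2\ge8A_n^2$, induction gives $B_n\le11A_n^2\le A_n$ while $A_n\le1/11$. Finally, multiply over the squares of side $d$. ∎

Let $X=\sum\cos2\theta_x$, summed over the interior of $\Lambda_n$, where $n\le8r$ is a power of two. For every real $\lambda$, the isotropic model satisfies
$$\langle e^{\lambda hX}\rangle_0\le C_\lambda. \tag{10}$$
Indeed, $e^{\lambda h\cos2\theta}\le(1+\lambda h\cos2\theta)e^{C\lambda^2h^2}$. Apply (9) and Lemma 3, with $d$ the smaller of $n$ and a small multiple of $r$.

**Lemma 4.** *For $j\le r$, the bound (9) also holds in the presence of the anisotropy $h$.*

*Proof.* By (6) we may take the easy boundary. Choose a power of two $n\in(j/4,j/2]$, and let $F$ be the average of $\cos k\theta_y$ over $\Lambda_{n/2}$. By monotonicity in the domain, the quantity to be bounded is at most $\langle F\rangle_h$ in $\Lambda_n$. Since $\langle e^{hX}\rangle_0\ge1$,
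$$\langle F\rangle_h\le\langle F^2\rangle_0^{1/2}\langle e^{2hX}\rangle_0^{1/2}.$$
Conditioning outside disjoint boxes around two points and using (9) gives $\langle F^2\rangle_0\lesssim n^{-2\Delta_k}$. Now use (10). ∎

### 3.3. Crossings

An *obstacle* in $\Lambda_n$ is an open path of layer 1,  inside $\Lambda_n$, that joins the two boxes $\Lambda_{n/20}((0,\pm n/2))$. The same name applies after rotation by $90^\circ$.

**Lemma 5.** *Let $n$ be large, depending on $\beta$.*

*(a) In a pure system with any cluster boundary condition on $\Lambda_n$, an obstacle of a given orientation exists with probability at least $p_0$. Here $p_0>0$ is absolute.*

*(b) Let $h=0$, and take a rectangle of fixed shape and size $n$, with any cluster boundary condition at a distance proportional to $n$. Each layer crosses it the long way with probability $\gtrsim1$. The same holds for circuits in annuli.*

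*Proof.* (a) By Lemma 1, take $h=0$ and the hard boundary. Let $F_\pm$ be the normalized sums of $\cos\theta_x$ against fixed nonnegative bumps in the two boxes. Up to a common sign, they have the law of $\operatorname{Im}S_n(f_\pm)$. By (A),
$$\langle F_+F_-\rangle\to\iint f_+f_-\sinh(G/\kappa)\ge C'/\kappa,\qquad\lim\langle F_\pm^4\rangle\le C''/\kappa^2,$$
with absolute constants $C',C''>0$. In the fourth moment, the orders $\kappa^0$ and $\kappa^{-1}$ cancel in the sum over the $q_i$.

The cluster signs are independent and symmetric, so only configurations with an obstacle contribute to $\langle F_+F_-\rangle$. The Cauchy-Schwarz inequality bounds their probability below by $\langle F_+F_-\rangle^2/\langle F_+^2F_-^2\rangle$.

(b) The monotone infinite-volume limit of the hard measures is symmetric and associated. An obstacle contains a short-way crossing, so (B) gives long-way crossings in this limit. Lemma 1 transfers the bound to the easy boundary, (8) to the hard one, and Lemma 1 again to all others. The map $\theta\to\pi/2-\theta$ exchanges the layers. Circuits follow by association. ∎

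The next lemma adapts the roughness argument of Aizenman and Burchard [14]. It matters below that its exponent does not depend on $\beta$.

**Lemma 6.** *There is an absolute $b\in(0,1]$ such that the following holds in any pure system on $\Lambda_{8R}$, with probability at least $1-CN^{-b}$. Every dual path of layer 1 from $\Lambda_R$ to $\partial\Lambda_{4R}$ contains $\gtrsim N^{1+b}$ points of $\Lambda_{3R/2}$ at mutual distances at least $10r$.*

*Proof.* Fix a large absolute integer $m$, and put $q=m+\frac12$. A *piece of span $t$* is a subpath from a point $x$ to its first point $x'$ at Euclidean distance $t$ from $x$. Put $s=t/q$, $\bar s=t/m$ and $w=2t/\sqrt m$. Call the piece *straight* if it stays within $2w$ of its chord.

*Children of a piece.* Start at $x_1=x$. While $|x'-x_i|>\bar s$, let $x_{i+1}$ be the last point of the piece within distance $\bar s$ of $x_i$. Take as a child the piece of span $s$ that starts at $x_i$. The children are separated by at least $\bar s-s=s/2m$.

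If the procedure stops at $x_n$, the polygon $x_1,\dots,x_n,x'$ has length at most $n\bar s$. So there are at least $m-1$ children. A piece that is not straight has at least $m+2$, by the following two cases.

- Some $x_i$ is at distance at least $w$ from the chord. Then $n\bar s\ge t+w^2/t=(m+4)\bar s$.
- No $x_i$ is that far. Then add three children that start at distances $w+4\bar s$, $w+8\bar s$ and $w+12\bar s$ from the chord. They obey the same separation.

Start from the initial piece of span $R/2$ and iterate $k$ times, with $k$ maximal such that the separation stays at least $10r$. Then $q^k\asymp N$. Suppose that every line of descent has at most $k/4$ straight pieces among its $k$ ancestors. Then the number of final pieces is at least
$$\big[(m+2)^{3/4}(m-1)^{1/4}\big]^k\ge(m+1)^k ,$$
which is the required number.

*Probability of the contrary event.* Record a line of descent by marking its straight pieces and rounding the ends of each chord to a grid of mesh $t/m$. There are at most $(C'm^8)^k$ records, with $C'$ absolute.

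Along each marked chord, away from its ends, place disjoint boxes of radius about $100w$. Their number is of order $\sqrt m$. Discard the boundedly many boxes that meet the ball of radius $10s$ around the next recorded piece. The boxes of all levels are then disjoint.

A straight dual piece excludes, in each of its boxes, the obstacle transverse to the chord. By Lemma 5(a), the total probability is at most
$$(C'm^8)^k(1-p_0)^{k\sqrt m/C'}\le2^{-k}$$
for large $m$. ∎

From now until the end of Section 3, take the hard boundary on $\Lambda_{8R}$, with $h_x=h$ in $\Lambda_{2R}$ and $h_x=0$ elsewhere. Denote this law by $P$. The next lemma says that a long domain wall drags a cluster of layer 2 with it.

**Lemma 7.** *Let $t=\lfloor\sqrt r\rfloor$, and let $\beta$ be large. With $P$-probability at least $1-Cr^{-2}$, the following holds. For every dual path of layer 1 from $\Lambda_R$ to $\partial\Lambda_{4R}$ inside $\Lambda_{4R}$, one open cluster of layer 2 comes within $2t$ of all its points.*

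*Proof.* First take the easy boundary. Reverse the sign of the couplings of one layer along a dual path from a face $x$ to a face $y$. This multiplies the partition function by the probability that no open cycle of that layer crosses the path an odd number of times. By planar duality, this is the probability that $x$ and $y$ are dual-connected in that layer. Reversals in both layers give the joint probability.

Let $y_1,y_2$ be faces at distance $t$ from $x$. Reverse both layers along a path from $x$ to $y_1$. Reverse layer 2 alone along a path from $y_1$ to $y_2$ that stays at distance $t$ from $x$.

The second reversal turns $\cos(\theta-\theta')$ into $\cos(\theta+\theta')$. It leaves the system ferromagnetic and does not increase $Z$. The first reversal is a twist by $\pi$. So the probability that $x$ is dual-connected to $y_1$ in layer 1 and to $y_2$ in layer 2 is at most a ratio $Z_{tw}/Z$ of a ferromagnetic system.

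Removing couplings increases this ratio. Keep only the exchange inside disjoint dyadic annuli around $x$ within distance $t/2$. The isotropic model at coupling $\beta$ is obtained from $\lfloor\beta/\beta_0\rfloor$ independent copies at coupling $\beta_0$ by adding ferromagnetic couplings, including infinite ones between the copies. The ratio is therefore at most a product over annuli and copies.

Each factor is at most the probability that layer 1 has no circuit in the annulus. By Lemma 5(b) at $\beta_0$, this is bounded away from 1 for large annuli. The product is thus at most $Ct^{-20}$ once $\beta$ is large.

Sum over $y_1,y_2$ and $x\in\Lambda_{4R}$, using $R\le r^2$. Pass to the hard boundary by (8) with exponent $1/2$. Outside an event of probability $Cr^{-2}$, no face of $\Lambda_{4R}$ is dual-connected to distance $t$ in both layers.

Every face of the given path is then surrounded by an open circuit of layer 2 within distance $t$. Keep the circuits that are maximal under inclusion. Those surrounding adjacent faces intersect, so together they lie in one cluster. ∎

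**Proposition 1.** *In a pure system with anisotropy $h$ on $\Lambda_{8R}$ and any cluster boundary condition, a dual path of layer 1 joins $\Lambda_R$ to $\partial\Lambda_{4R}$ with probability at most $CN^{-b/2}$.*

*Proof.* By Lemma 1 it suffices to bound the probability $p$ of this event under $P$. We estimate the transverse magnetization $\langle\sin\theta_z\rangle_P$ from above and from below.

*Upper bound.* Apply (5) to the hard and easy systems with anisotropy $k\in[0,h]$ in $\Lambda_{2R}$. Take $F=\sin2\phi_z$ and $F'=1$. Then
$$\mathcal Q(F,F)=\tfrac12\big(\langle\cos2\theta_z\rangle^{easy}_k-\langle\cos2\theta_z\rangle^{hard}_k\big),\qquad \mathcal Q(F,1)=\langle\sin\theta_z\rangle^{hard}_k\langle\cos\theta_z\rangle^{easy}_k .$$
The Cauchy-Schwarz inequality, used in the manner of [15], gives $\mathcal Q(F,1)^2\le \mathcal Q(F,F)$.

Sum over $z\in\Lambda_{2R}$ and integrate over $k$. The integral of $2\sum_z\mathcal Q(F,F)$ is $\ln(Z^{easy}/Z^{hard})$, which is $\lesssim1$ by (8). Also, $\langle\sin\theta_z\rangle_k^{hard}$ decreases in $k$ by Lemma 1, and $\langle\cos\theta_z\rangle_k^{easy}\gtrsim R^{-\eta}$ by (7). Hence
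$$hR^{-2\eta}\sum_{z\in\Lambda_{2R}}\langle\sin\theta_z\rangle_P^2\lesssim1. \tag{11}$$

*Lower bound.* Tile $[-2R,2R)^2$ by cells $Q$ of side $r$. Let $H_Q$ be the event that $Q$ is joined to $\partial\Lambda_{7R/2}$ in layer 2. Lemmas 6 and 7 give
$$\sum_QP(H_Q)\gtrsim N^{1+b}\,(p-CN^{-b}). \tag{12}$$

Let $O$ be the event that layer 2 has a circuit in $\Lambda_{7R/2}\setminus\Lambda_{3R}$ and a path from $\Lambda_{3R}$ to the boundary. Then $P(O)\gtrsim1$ by Lemma 5(b). For the path, apply that lemma in a larger box and note that the hard boundary only enlarges layer 2.

For $z\in Q$, let $F_z$ be $v_z$ times the indicator that layer 2 both joins $z$ to $\partial\Lambda_{4r}(z)$ and has a circuit in $\Lambda_{4r}(z)\setminus\Lambda_{2r}(z)$. We bound its mean in four steps.

1. In $\Lambda_{8r}(z)$ with $h=0$ and hard boundary, the mean is $\gtrsim r^{-\eta}$. This follows from (7), Lemma 5(b) and association.
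2. With easy boundary it is at least $r^{-\eta-o(1)}$, by (8) with arbitrarily small $t$.
3. Switching on $h$ preserves this bound. By Hölder's inequality and (10), $\langle F_z\rangle_0\le C_t\langle F_z\rangle_h^{1-t}$.
4. This last system is the least favorable one for layer 2, so $\langle F_z\rangle_P\ge r^{-\eta-o(1)}$.

If $H_Q$ and $O$ occur and $F_z>0$, then $z$ is joined to the boundary in layer 2. By association,
$$\langle\sin\theta_z\rangle_P\ge r^{-\eta-o(1)}P(H_Q). \tag{13}$$

Insert (13) into (11). There are $16N^2$ cells and $hr^2\asymp r^\Delta$, so the Cauchy-Schwarz inequality gives
$$\Big(N^{-1}\sum_QP(H_Q)\Big)^2\le r^{4\eta-\Delta+o(1)}N^{2\eta}\le N^{2\xi+o(1)} .$$
Comparison with (12) yields $p\lesssim N^{-b}+N^{-b+\xi+o(1)}\lesssim N^{-b/2}$. ∎

## 4. Two-dimensional $X$-$Y$ Model with Defects

Let $\Lambda$ be a large square made of dyadic *blocks* of side $L$. Freeze the spins outside $\Lambda$ at $\theta=0$. Edges between frozen spins are declared open in layer 1. Both layers are sampled from the spins by the same rule as before.

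### 4.1. Comparison with uniform anisotropy

Put $\hat w_x=w_xe^{-h\cos2\theta_x}$ and $\hat w_V=\prod_{x\in V}\hat w_x$. Let $\nu$ be the measure in which the defects in $V$ are replaced by the uniform anisotropy $h$. It is independent of the defects in $V$. The true average is
$$\langle F\rangle=\nu(F\hat w_V)/Y,\qquad Y=\nu(\hat w_V).$$
By (3), $1-Ch^2\le\mathbb E\hat w_x\le1$. The next lemma starts from the second-moment method for directed polymers [16].

**Lemma 8.** *If $V$ is a union of $n$ blocks, then $\mathbb E_VY^{-1}\le(1+CN^{-1/2})^n$. Here $\mathbb E_V$ averages over the defects in $V$, and the bound is uniform in the one-site weights outside $V$.*

*Proof.* First let $V$ be one dyadic square of side at most $L$. By (3),
$$\mathbb E\,\hat w_x(\theta)\hat w_x(\theta')\le\big(1+\mathcal C(\theta,\theta')\big)e^{C(h^2+h\delta^2)} .$$
By Lemma 4, $f_x=\mathcal C(\theta_x,\theta_x')$ satisfies the hypothesis of Lemma 3 for $\nu\otimes\nu$, with $z=C\delta^2$ and $s=2\Delta$. Take $d$ to be the smaller of $r$ and the side of $V$. Using (4),
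$$\mathbb E_V(Y-1)^2\lesssim\delta^2r^{2-2\Delta}N^2+L^2(h^2+h\delta^2)\lesssim N^{-1}.$$
Since $|Y^{-\lambda}-1|\le\lambda|Y-1|(1+Y^{-\lambda-1})$, for $\lambda>0$ we get
$$\mathbb E_VY^{-\lambda}\le1+C_\lambda N^{-1/2}\big(1+\mathbb E_VY^{-2\lambda-2}\big)^{1/2}. \tag{14}$$

Now split a set into squares and insert their defects one square at a time. Then $Y$ is a product of factors of the same form, one for each square, with a different exterior. Bounds on negative moments that are uniform in the exterior therefore multiply.

Choose dyadic sides $1=d_0<\dots<d_k=L$ with $d_{i+1}/d_i\le N^{1/8}$. We can take $k\lesssim1$. For a single site, all negative moments are bounded, and (14) improves them to $1+C_\lambda N^{-1/2}$.

Suppose this bound holds at side $d_i$ for every $\lambda$. A square of side $d_{i+1}$ gives at most $N^{1/4}$ factors, so its negative moments are bounded. Then (14) restores the bound $1+C_\lambda N^{-1/2}$. After $k$ steps it holds for one block. Multiplying over blocks completes the proof. ∎

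### 4.2. Contours

The defects are invariant under reversal of all spins, but not under reversal of one layer. We therefore need the following observation.

Fix the spins outside a pure region $U$. The cluster weight in $U$ is the wired weight times two indicators, one for each layer. They state that no open path joins exterior sites of opposite sign. The indicator for layer 2 is increasing in our order. Lemma 1 thus gives:

**(S)** *Condition on $u$ and both layers outside a set $Q\subset U$. Suppose that the sign constraint of layer 1 then holds whatever happens in $Q$. Then the law in $Q$ dominates the pure law with hard boundary.*

Frozen sites in $Q$ only raise the law, so (S) also applies near the edge of $\Lambda$.

Call a block *bad* if it meets a dual path of layer 1 of diameter at least $L/10$. Group the bad blocks into *contours*, joining blocks whose $\ell^\infty$ distance, counted in blocks, is at most 4.

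**Proposition 2.** *The defect-averaged probability that a given set $\Gamma$ of blocks is a contour is at most $(CN^{-b/16})^{|\Gamma|}$. This remains true if the defects in some blocks are replaced by the uniform anisotropy.*

*Proof.* Let the frozen spins take a common random sign. This does not change the law of the layers.

Let $U$ be the union of the blocks within distance 2 of $\Gamma$, and let $\nu$ be pure in $U\cap\Lambda$. Let $H_1,\dots,H_k$ be the components of the complement of $U$, counting diagonal contact as connection. Then $k\lesssim|\Gamma|$, and distinct components are at least $L$ apart.

Around each $H_j$ take two collars: $A_j$ at distances $(0,L/5]$ and $A_j'$ at distances $(L/5,2L/5)$. If $\Gamma$ is a contour, no block meeting a collar is bad. By planar duality, each $A_j$ then contains an open circuit of layer 1 that separates $H_j$ from $\Gamma$. Let $E$ be the event that these circuits exist and all blocks of $\Gamma$ are bad.

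Fix the exterior spins, with signs $(\sigma,\tau)$. Write $Z(\sigma,\tau;\cdot)$ for the restricted partition function in $U$. For $s\in\{\pm1\}^k$, let $s\sigma$ denote $\sigma$ multiplied by $s_j$ on $H_j$, and similarly for $s\tau$.

Let $O_s$ be the following event in the collars $A_j$. The circuits exist, the sign constraint of layer 1 holds inside each $A_j$, and every open crossing of $A_j$ starts at a site of $H_j$ with $\sigma=s_j$. All crossings of a collar meet its circuit, so every allowed configuration in $E$ lies in some $O_s$. On $O_s$, the constraint for $s\sigma$ holds whatever happens elsewhere. Hence
$$Z(\sigma,\tau;E)\le\sum_sZ(s\sigma,\tau;E\cap O_s). \tag{15}$$

Choose at least $|\Gamma|/4$ blocks of $\Gamma$ with disjoint $L/4$-neighborhoods. A bad block forces the event of Proposition 1 in one of boundedly many boxes of its neighborhood. Applying (S) to these neighborhoods one at a time gives
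$$Z(s\sigma,\tau;E\cap O_s)\le(CN^{-b/2})^{|\Gamma|/4}\,Z(s\sigma,\tau;O_s). \tag{16}$$

It remains to reverse $\tau$. Consider the event that layer 2 crosses none of the collars $A_j'$. By (S) and Lemma 1, its conditional probability on $O_s$ is at least its probability in these collars with $h=0$ and hard boundary.

The latter is a ratio of partition functions. In the numerator, the sides of the collars facing the $H_j$ are turned from $\pi/2$ to $-\pi/2$. As a function of the turning angle, $\ln Z$ is even. Lemma 2 with $D\lesssim|\Gamma|$ therefore bounds the ratio below by $e^{-C|\Gamma|}$.

On this event each cluster of layer 2 touches at most one $H_j$. Its sign constraint is thus unchanged by $\tau\to s\tau$, and
$$Z(s\sigma,\tau;O_s)\le e^{C|\Gamma|}Z(s\sigma,s\tau). \tag{17}$$

The map $(\sigma,\tau)\to(s\sigma,s\tau)$ reverses whole spins on the chosen components $H_j$. It preserves the weight outside $U$, defects included. Integrating (15)–(17) over the exterior spins gives
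$$\nu(E)\le(CN^{-b/8})^{|\Gamma|}.$$
Finally, with $V=U\cap\Lambda$,
$$\mathbb E_V\langle1_E\rangle\le\mathbb E_V\langle1_E\rangle^{1/2}\le\big(\mathbb E_V\nu(1_E\hat w_V)\big)^{1/2}\big(\mathbb E_VY^{-1}\big)^{1/2}\le\nu(E)^{1/2}C^{|\Gamma|},$$
by Lemma 8. Blocks that are already pure are simply omitted from $V$. ∎

### 4.3. Magnetization

Fix a block $B_0$ with central site $z$, such that the surrounding $9\times9$ square of blocks $B$ lies in $\Lambda$. Let $\nu$ be pure in $B$, and put
$$M=L^{-2}\sum_{x\in B_0}\cos\theta_x .$$
Conditioning outside disjoint boxes and using Lemma 4 gives
$$\nu(M^2)^{1/2}\lesssim r^{-\Delta/4}\lesssim L^{-\eta}N^\xi. \tag{18}$$

*Removal of the defects in $B$.* We have
$$|\langle M\rangle-\nu(M\hat w_B)|\le\nu(M^2\hat w_B)^{1/2}\,|1-Y|\,Y^{-1/2}.$$
Since $\mathbb E_BY\le1$, Lemma 8 gives $\mathbb E_B[(1-Y)^2/Y]\le\mathbb E_BY^{-1}-1\lesssim N^{-1/2}$. Also $\mathbb E_B\nu(M\hat w_B)=\nu(M)+O(h^2L^2)$. Therefore
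$$|\mathbb E\langle M\rangle-\mathbb E\nu(M)|\lesssim L^{-\eta}N^{\xi-1/4}. \tag{19}$$

*Connection to the boundary.* Let $\mathcal G$ be the event that no contour $\Gamma$ lies within $10|\Gamma|$ blocks of $B_0$. Proposition 2 and the Peierls count give $\mathbb E\nu(\mathcal G^c)\lesssim N^{-b/16}$.

On $\mathcal G$, every open cluster of layer 1 that meets $B_0$ and has diameter at least $L$ is joined to the frozen spins. Otherwise a dual circuit would surround it and produce a forbidden contour. Moreover, on $\mathcal G$ the outermost blocks of $B$ contain an open circuit of layer 1. Call this last event $O'$.

Let $M^{in}$ be the part of $M$ carried by sites joined in layer 1 to the exterior of $B$. The other clusters have symmetric signs under $\nu$, so $M^{in}$ is a conditional expectation of $M$. Thus $\nu(M^{in})=\nu(M)$ and $\nu((M^{in})^2)\le\nu(M^2)$. On $\mathcal G$ it equals
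$$M^+=L^{-2}\sum_{x\in B_0}u_x\,1\{x\text{ is joined to }\partial\Lambda_{2L}(z)\text{ in layer 1}\}.$$

*Size of $M^+$.* Consider the isotropic model in $\Lambda_{3L}(z)$ with easy boundary, and a nonnegative bump $f$ supported in the rescaled block $B_0$. The conditional mean of $\operatorname{Re}S_{3L}(f)$, given $u$ and the layers, lies between $0$ and $CL^\eta M^+$. By (A), it has mean $\gtrsim1$ and second moment $\lesssim1$. The Paley-Zygmund inequality shows that the increasing event $\{M^+\ge L^{-\eta}/C\}$ has probability $\gtrsim1$.

By (8), the same holds with the hard boundary. On $O'$, all open paths from the exterior of $B$ to $\Lambda_{3L}(z)$ are already joined to each other outside that box. So (S) gives the same bound under $\nu$, conditionally on $O'$. Together with (18),
$$\mathbb E\nu(M)\ge\mathbb E\nu(M^+1_{\mathcal G})-\mathbb E\nu(|M^{in}|1_{\mathcal G^c})\ge L^{-\eta}\big(C^{-1}-CN^{\xi-b/32}\big).$$

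Since $\xi<b/40$, this and (19) give $\mathbb E\langle M\rangle\gtrsim L^{-\eta}$, uniformly in $\Lambda$. The estimate covers all but a vanishing fraction of the blocks. The pressure is convex in $H$ and independent of the boundary condition, so
$$m_s\gtrsim L^{-\eta}\gtrsim h^{\eta(1+\gamma)/(2-\Delta)} .$$
The exponent divided by $\Delta$ tends to $1/8$ as $\beta\to\infty$. Hence $m_s\ge(K_{eff}/J)^{\Delta/7}$ for large $\beta$ and small $\delta$. The Theorem is proved. ∎

## 5. Conclusions

1. At every sufficiently low fixed temperature, the $X$-$Y$ model with weak or dilute random-axis defects is ferromagnetic when
$$6\,\frac{K_0}{J}\left(\frac{cK_0^2}{J^2}\right)^{aT/2\pi J}\le\varepsilon\le1 .$$
The condition $\varepsilon\lesssim K_0/J$ of [4] is therefore not sufficient for an Imry-Ma phase at $T>0$. It overestimates the critical asymmetry by a factor that diverges as the disorder vanishes.

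2. For any fixed $K_0\le J$ and any asymmetry $\varepsilon>0$, however small, sufficiently dilute defects produce long-range order at such a temperature.

3. The exponent in (2) agrees with the scaling value (1) to first order in $T$, up to the factor $a$, which may be arbitrarily close to 1. If the estimate of [4] is correct at $T=0$, a sample with $\varepsilon\ll K_0/J$ can pass from the Imry-Ma state into the ferromagnetic one on heating. We have proved only the ordered side of this picture. Absence of order below the line (1), temperatures near $T_{BKT}$, and the Heisenberg model are not treated here.
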